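\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem*{claim}{Claim}

\title{Disjoint cycles of distinct lengths in digraphs of large connectivity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Steiner~\cite{steiner} says that for every $k \ge 1$, sufficiently high strong connectivity forces $k$ vertex-disjoint directed cycles of pairwise distinct lengths. Albrechtsen and Steiner~\cite{albste} recently showed that large minimum out-degree is enough, as conjectured by Lichiardopol. Both proofs rest on the Directed Flat Wall Theorem.

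Adapting an argument of Wang and Zeng~\cite{wangzeng} on digraph splitting, we give a short proof of both results from first principles. It shows that minimum out-degree $7^k$, and hence strong connectivity $7^k$, suffices.
\end{abstract}

\section{Introduction}
Large minimum degree forces many disjoint cycles, and in undirected graphs it also gives good control over their lengths. For instance, Bensmail, Harutyunyan, Le, Li and Lichiardopol~\cite{bensmail} determined the minimum degree needed for $k$ vertex-disjoint cycles no two of which have the same length.

For digraphs, Thomassen~\cite{thom83} proved that large minimum out-degree yields $k$ vertex-disjoint directed cycles, and Alon~\cite{alon} obtained a bound linear in $k$. Alon also showed that two disjoint cycles of \emph{equal} length cannot be forced in this way. Two disjoint cycles of \emph{different} lengths, on the other hand, appear as soon as the minimum out-degree is $4$. This was conjectured by Henning and Yeo~\cite{henningyeo} and proved by Lichiardopol~\cite{lich}, who proposed the following extension.

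\begin{conjecture}[cf.~\cite{lich}]\label{con:lich}
For each $k \ge 1$, all digraphs whose minimum out-degree is large enough in terms of $k$ have $k$ vertex-disjoint directed cycles of pairwise distinct lengths.
\end{conjecture}

Tournaments and regular digraphs were settled in~\cite{bensmail}. The main theorem of Steiner's paper~\cite{steiner} settles the highly connected case.

\begin{theorem}[cf.~\cite{steiner}]\label{thm:conn}
For each $k \ge 1$ there is an integer $s(k)$ with the following property: if $D$ is a strongly $s(k)$-connected digraph, then $D$ has $k$ vertex-disjoint directed cycles of pairwise distinct lengths.
\end{theorem}

Steiner's proof applies the Directed Flat Wall Theorem of Giannopoulou, Kawarabayashi, Kreutzer and Kwon~\cite{flatwall}, which is built on the Directed Grid Theorem~\cite{grid}. It then treats complete butterfly minors and flat walls separately. Albrechtsen and Steiner~\cite{albste} proved Conjecture~\ref{con:lich} in full by combining this approach with directed tangles. As they point out, any bound extracted from their argument depends on the bound in the Directed Grid Theorem, at present a tower of height~$22$.

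\paragraph{Our results.}
We prove Theorem~\ref{thm:conn} without any structure theory. The argument uses only out-degrees, so it reproves Conjecture~\ref{con:lich} as well, with a single-exponential bound.

\begin{theorem}\label{thm:deg}
Let $k \ge 1$. If $D$ is a digraph with $\delta^+(D) \ge 7^k$, then $D$ has $k$ vertex-disjoint directed cycles of pairwise distinct lengths.
\end{theorem}

Theorem~\ref{thm:deg} follows by a direct induction from the next statement.

\begin{proposition}\label{prop:split}
Let $r \ge 1$ be an integer and let $D$ be a digraph with $\delta^+(D) \ge 7r$. Then $D$ has a directed path $T$ such that the last vertex of $T$ has at least $r$ out-neighbors on $T$, and $D-V(T)$ has a non-empty subdigraph of minimum out-degree at least $r$.
\end{proposition}

The closest earlier work is that of Wang and Zeng~\cite{wangzeng}. Answering a question of Alon~\cite{alon2}, they showed that minimum out-degree $4r$ forces a directed cycle that is disjoint from a subdigraph of minimum out-degree at least $r$. Their theorem gives no control over the length of the cycle, but our proof follows their method: cut a cycle into as few pieces as possible, each of which is cheap to delete, and then look for a shortcut. Lemma~\ref{lem:light} below is essentially their Lemma~5, and the last step in the proof of Proposition~\ref{prop:split} is a variant of the counting in their Lemma~6.

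What we add is to minimize over paths $T$ as in Proposition~\ref{prop:split}, which are Steiner's \emph{trains}~\cite{steiner} and offer a choice of $r$ cycle lengths. A shortcut may destroy the train we started with, and the main point is that the shortcuts we need always produce a new one. We prove everything we use, including the borrowed steps.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:proofs} contains the proof of Proposition~\ref{prop:split} and the deduction of Theorems~\ref{thm:conn} and~\ref{thm:deg}. Section~\ref{sec:conc} closes with a question about the bound.

\section{Preliminaries}\label{sec:prelim}
\paragraph*{Notation.}
All digraphs are finite, without loops or parallel arcs. Two opposite arcs are permitted and form a cycle of length two. Walks, paths and cycles are always directed, and $\delta^+(D)$ is the minimum out-degree of a non-empty digraph $D$. A digraph is \emph{strongly $s$-connected} if it has more than $s$ vertices and is strongly connected after the deletion of any set of fewer than $s$ vertices.

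We regard a walk as its sequence of vertices, so a single vertex is a path. If there is an arc from the last vertex of a walk $X$ to the first vertex of a walk $Y$, then $XY$ denotes the walk $X$ followed by $Y$. By cutting out closed subwalks, any walk can be \emph{shortened} to a path that has the same first and last vertex and is a subsequence of the walk.

\begin{definition}
Let $D$ be a digraph and $r \ge 1$. An \emph{$r$-core} is a non-empty set $R \subseteq V(D)$ such that each vertex of $R$ has at least $r$ out-neighbors in $R$. An \emph{$r$-train} is a path whose last vertex has at least $r$ out-neighbors on the path.
\end{definition}

Thus Proposition~\ref{prop:split} asks for an $r$-train and an $r$-core that are disjoint. Up to a small change in the definition, trains and their two basic properties come from~\cite{steiner}.

\begin{observation}\label{obs:train}
Every $r$-core contains an $r$-train, and the subdigraph induced by the vertices of an $r$-train contains cycles of $r$ different lengths.
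\end{observation}
\begin{proof}
A longest path inside an $r$-core $R$ contains all out-neighbors in $R$ of its last vertex, so it is an $r$-train. The arcs leading from the last vertex of a train back to the train close cycles of pairwise distinct lengths.
\end{proof}

\section{Finding a Train Disjoint from a Core}\label{sec:proofs}
Deleting arcs creates no new trains or cores, so it is enough to prove Proposition~\ref{prop:split} when all out-degrees equal $7r$. In Subsections~\ref{sec:light} and~\ref{sec:cheap} we fix $r$ and such a digraph $D$. In particular,
\begin{equation}\label{eq:loss}
\text{each vertex of a $6r$-core has at most $r$ out-neighbors outside that core.}
\end{equation}

\subsection{Light Paths}\label{sec:light}
\begin{definition}
A walk is \emph{light} if it is disjoint from some $6r$-core. The \emph{cost} of a walk $X$ is the least $t$ such that $X=X_1X_2\cdots X_t$ for some light walks $X_1,\ldots,X_t$.
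\end{definition}

A single vertex $v$ is light because $V(D)\setminus\{v\}$ is a $6r$-core, so every walk has a finite cost. If one walk is a subsequence of another, then its cost is no larger. The following lemma supplies light paths to many vertices.

\begin{lemma}[cf.~\cite{wangzeng}, Lemma~5]\label{lem:light}
Suppose that $Z \subseteq V(D)$ meets every $r$-core. Then there is a $6r$-core $W$ such that each $v \in W\setminus Z$ is the last vertex of a path $cQ$, where $c \in Z$ and $Q$ is a light path in $D-Z$.
\end{lemma}
\begin{proof}
The set $Z$ is non-empty, since $V(D)$ is an $r$-core. Every non-empty subset of $V(D)\setminus Z$ has a vertex with fewer than $r$ out-neighbors in that subset. Remove such vertices from $V(D)\setminus Z$ one at a time, list them in reverse order of removal, and put the vertices of $Z$ in front. This gives a linear order $\prec$ of $V(D)$ in which
\begin{equation}\label{eq:order}
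\text{each vertex has at most $r-1$ earlier out-neighbors outside $Z$.}
\end{equation}
Call an arc $(u,w)$ \emph{forward} if $u \prec w$, and let $W \supseteq Z$ be the set of vertices reachable from $Z$ along forward arcs. No forward arc leaves $W$, so $W$ is a $6r$-core by~\eqref{eq:order}.

For $v \in W\setminus Z$, let the \emph{parent} of $v$ be its earliest in-neighbor in $W$. By the definition of $W$, the parent precedes $v$. Following parents from $v$ until we first reach $Z$ gives a path $cQ$ with $c \in Z$ and $Q=q_1\cdots q_m$, where $q_1 \prec \cdots \prec q_m=v$ lie in $W\setminus Z$.

A vertex $u \in W$ sends at most one forward arc to $Q$. Indeed, if it sent forward arcs to $q_a$ and $q_b$ with $a<b$, then $u \prec q_a \preceq q_{b-1}$, and $q_{b-1}$ would not be the parent of $q_b$. Since $W\setminus V(Q)$ contains $Z$, it follows from~\eqref{eq:order} that $u$ has at most $1+(r-1)=r$ out-neighbors outside $W\setminus V(Q)$. Hence $W\setminus V(Q)$ is a $6r$-core, and $Q$ is light.
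\end{proof}

\subsection{Trains of Minimum Cost}\label{sec:cheap}
\begin{proof}[Proof of Proposition~\ref{prop:split}]
Assume that every $r$-train meets every $r$-core. By Observation~\ref{obs:train}, any two $r$-cores then intersect.

Let $t$ be the minimum cost of an $r$-train, and let $T$ be an $r$-train of cost $t$. After discarding initial vertices, we may assume that the first vertex of $T$ is an out-neighbor of the last. So $T$ closes up to a cycle $C$, which is partitioned into light paths $P_1,\ldots,P_t$ in this cyclic order. For each $j$, let $R_j$ be inclusion-wise maximal among the $6r$-cores disjoint from $P_j$. Let $W$ be the $6r$-core given by Lemma~\ref{lem:light} for $Z=V(C)$.

\begin{claim}
For each $v \in W$ there is a set $I \subseteq \{1,\ldots,t\}$ with $|I| \le 4$ such that all but at most $r-1$ out-neighbors of $v$ belong to every $R_j$ with $j \notin I$.
\end{claim}

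This is trivial for $t \le 4$, so let $t \ge 5$. If $v \notin V(C)$, take $c$ and $Q$ as in Lemma~\ref{lem:light}. Otherwise let $c=v$ and let $Q$ be empty. Shift the indices cyclically so that $c$ lies on $P_1$. We show that $I=\{1,2,3,4\}$ works.

Put $P:=P_5\cdots P_t$, and let $Y$ be the path that runs along $P_1$ from its first vertex to $c$ and then along $Q$. Then $Y$ avoids $P$ and has cost at most $2$, so $PY$ is a path of cost at most $t-2$ ending in $v$. By the choice of $t$, it is not an $r$-train. Thus $v$ has at most $r-1$ out-neighbors on $P$.

It remains to show that an out-neighbor $w \notin V(P)$ of $v$ lies in $R_j$ for every $j \ge 5$. Suppose that $w \notin R_j$, and let $S$ be the set of vertices reachable from $w$ in $D-(V(P)\cup R_j)$. The set $R_j \cup S$ avoids $P_j$ and properly contains $R_j$, so it is not a $6r$-core. Hence some $x \in S$ has more than $r$ out-neighbors outside $R_j \cup S$, and by the definition of $S$ they all lie on $P$. Let $Q'$ be a path from $w$ to $x$ inside $S$. It avoids $R_j$, so it is light. The walk $YQ'$ therefore avoids $P$ and has cost at most $3$. Shorten it to a path $Y'$. Then $PY'$ is an $r$-train of cost at most $(t-4)+3<t$. This contradiction proves the claim.

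\medskip
Now choose an inclusion-wise maximal set $J \subseteq \{1,\ldots,t\}$ for which
\[
U:=W \cap \bigcap_{j \in J} R_j
\]
is non-empty, where $J=\emptyset$ gives $U=W$. Let $v \in U$, and take $I$ from the claim. By~\eqref{eq:loss}, each of the at most five sets $W$ and $R_j$ with $j \in J \cap I$ misses at most $r$ out-neighbors of $v$. By the claim, at most $r-1$ out-neighbors of $v$ are missed by some $R_j$ with $j \in J\setminus I$. So $v$ has at least $7r-5r-(r-1)>r$ out-neighbors in $U$, and $U$ is an $r$-core.

Since any two $r$-cores intersect, $U$ meets every $R_j$, and the maximality of $J$ gives $J=\{1,\ldots,t\}$. But then the $r$-core $U$ avoids all of $P_1,\ldots,P_t$, and hence the $r$-train $T$, contrary to our assumption.
\end{proof}

\subsection{Deducing Theorems~\ref{thm:conn} and~\ref{thm:deg}}
\begin{proof}[Proof of Theorem~\ref{thm:deg}]
We use induction on $k$. The case $k=1$ follows from Observation~\ref{obs:train}. For $k \ge 2$, Proposition~\ref{prop:split} with $r=7^{k-1}$ gives an $r$-train $T$ and an $r$-core $R$ disjoint from it. By induction, the subdigraph induced by $R$ has $k-1$ vertex-disjoint cycles of pairwise distinct lengths. By Observation~\ref{obs:train}, the subdigraph induced by $V(T)$ has cycles of $r \ge k$ different lengths. One of these lengths has not been used, and we add a cycle of that length.
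\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Take $s(k):=7^k$ and let $D$ be strongly $s(k)$-connected. If a vertex $v$ had fewer than $s(k)$ out-neighbors, then deleting them would leave a digraph on at least two vertices in which $v$ reaches no other vertex. So $\delta^+(D) \ge 7^k$, and Theorem~\ref{thm:deg} applies.
\end{proof}

\section{Conclusion}\label{sec:conc}
We have obtained disjoint cycles of distinct lengths by removing one train at a time, at the price of a constant factor in the minimum out-degree. The cycles in Observation~\ref{obs:train} have strictly nested vertex sets. The same proof therefore gives $k$ disjoint cycles of distinct total weights under any positive weighting of the vertices, which recovers the vertex-weighted result of~\cite{albste} with the bound $7^k$.

Any $k$ disjoint cycles of distinct lengths cover at least $2+3+\cdots+(k+1)$ vertices, so complete digraphs show that $s(k)$ must grow at least quadratically. Improving the constant in Proposition~\ref{prop:split} cannot close the gap. For every $r \ge 3$, Wang and Zeng~\cite{wangzeng} construct a digraph of minimum out-degree $2r-2$ in which every cycle meets every $r$-core, so the factor $7$ cannot be replaced by a constant smaller than $2$. This leaves the following question.

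\begin{question}
Does Theorem~\ref{thm:conn}, or even Theorem~\ref{thm:deg}, hold with a bound that is polynomial in $k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{albste}
S.~Albrechtsen and R.~Steiner.
Proof of Lichiardopol's conjecture on disjoint directed cycles of distinct lengths.
arXiv:2608.20012, 2026.

\bibitem{alon}
N.~Alon.
Disjoint directed cycles.
\emph{J. Combin. Theory Ser. B} 68 (1996), 167--178.

\bibitem{alon2}
N.~Alon.
Splitting digraphs.
\emph{Combin. Probab. Comput.} 15 (2006), 933--937.

\bibitem{bensmail}
J.~Bensmail, A.~Harutyunyan, N.~K.~Le, B.~Li and N.~Lichiardopol.
Disjoint cycles of different lengths in graphs and digraphs.
\emph{Electron. J. Combin.} 24(4) (2017), P4.37.

\bibitem{flatwall}
A.~C.~Giannopoulou, K.~Kawarabayashi, S.~Kreutzer and O.~Kwon.
The directed flat wall theorem.
In \emph{Proceedings of SODA 2020}.

\bibitem{henningyeo}
M.~A.~Henning and A.~Yeo.
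Vertex disjoint cycles of different length in digraphs.
\emph{SIAM J. Discrete Math.} 26 (2012), 687--694.

\bibitem{grid}
K.~Kawarabayashi and S.~Kreutzer.
The directed grid theorem.
In \emph{Proceedings of STOC 2015}.

\bibitem{lich}
N.~Lichiardopol.
Proof of a conjecture of Henning and Yeo on vertex-disjoint directed cycles.
\emph{SIAM J. Discrete Math.} 28 (2014), 1618--1627.

\bibitem{steiner}
R.~Steiner.
Disjoint cycles with length constraints in digraphs of large connectivity or large minimum degree.
arXiv:2011.11605, 2020.

\bibitem{thom83}
C.~Thomassen.
Disjoint cycles in digraphs.
\emph{Combinatorica} 3 (1983), 393--396.

\bibitem{wangzeng}
P.~Wang and Q.~Zeng.
A linear bound for a digraph splitting problem of Alon.
arXiv:2612.24977, 2026.

\end{thebibliography}

\end{document}
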